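\documentclass[11pt,oneside]{article}
\usepackage[paper=letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\wm}[1]{\textsc{wsat}$^-[#1]$}
\newcommand{\wpl}[1]{\textsc{wsat}$^+[#1]$}
\newcommand{\Min}{\mathrm{Min}}

\title{Why small genus makes normalized weighted satisfiability tractable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kanj and Xia proved that weighted satisfiability of antimonotone normalized circuits of depth $t$, denoted \wm{t}, is fixed-parameter tractable (FPT) on circuits with $n$ variables and genus $n^{o(1)}$, and is as hard as the unrestricted problem for genus $n^{\Omega(1)}$. For the monotone problem \wpl{t} they found the same threshold when $t=2$, and proved tractability for genus $O(\sqrt{\log n})$ when $t>2$. We give short, self-contained proofs of all these results. In the antimonotone case, keeping one random input of each \textsc{or}-gate shows that exhaustive search succeeds early. In the monotone case, a single search tree handles genus $n^{o(1)}$ for every $t$, without tree decompositions. Both algorithms are analyzed using only Euler's formula.
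\end{abstract}

\section{Introduction}\label{sec:intro}

An instance of \wm{t} or \wpl{t}, for a fixed $t\geq 2$, consists of a normalized circuit $C$ of depth at most $t$ and a parameter $k$. The question is whether $C$ can be satisfied by assigning 1 to exactly $k$ variables. All literals are negative in \wm{t}, and all are positive in \wpl{t}. These problems are complete for levels of the $W$-hierarchy~\cite{DF,FG}, so it is natural to ask which restrictions on $C$ make them tractable. The restriction studied here is a bound on the genus of the graph left when the output gate is deleted.

For graph problems, the role of the genus was investigated by Ellis, Fan and Fellows~\cite{EFF}, who solved \textsc{dominating set} by a search tree whose branching is linear in the genus, and by Chen et al.~\cite{CKPSX}, who determined genus thresholds for several problems. For circuits on $n$ variables, Kanj and Xia~\cite{KX} proved that \wm{t} and \wpl{2} are FPT for genus $n^{o(1)}$, that \wpl{t} is FPT for genus $O(\sqrt{\log n})$, and that all these problems retain their $W$-hardness for genus $n^{\Omega(1)}$. They asked whether the gap for \wpl{t} can be closed. The work was continued in~\cite{KX13} and in a journal paper of Kanj, Thilikos and Xia~\cite{KTX}, whose abstract announces tight results. We have not consulted the full texts of these two later papers. Our comparisons are therefore with~\cite{KX}, and we claim no priority for the thresholds themselves.

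In this paper we give simpler proofs of the theorems of~\cite{KX}, with the bound $n^{o(1)}$ in all cases (Theorems~\ref{thm:anti} and~\ref{thm:mono}). For \wm{t} we keep the plan of Kanj and Xia: discard the variables that can never be 1, make the number of literal occurrences linear, and deduce that there is a heavy satisfying assignment. They bound the occurrences by separating three types and using a charging scheme, whereas we count the gates level by level with one recurrence. They find the assignment by an induction on the depth with nested cases, and its weight is an iterated logarithm of $n$. We use one random experiment, in the style of the probabilistic proof of Tur\'an's theorem~\cite{AS}, and obtain linear weight.

For \wpl{t}, Kanj and Xia first reach instances in which at most $2k$ gates feed the output and each variable lies under at most two of them. For $t>2$ they then apply an excluded-gridoid theorem, a treewidth approximation algorithm, and dynamic programming. We take the target of their first step, and pursue it by a pigeonhole argument. We replace the remaining steps with one observation: a gate feeding the output has few inputs that interact with two other such gates, and a solution that avoids these inputs splits into independent pieces. The hardness results are proved by padding, as in~\cite{KX}.

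Both algorithms are deterministic and correct on all inputs. The genus appears only in the analysis of their running times.

\section{Preliminaries}\label{sec:prelim}

\subsection{Graphs and genus}

Graphs are simple, and contractions discard loops and parallel edges. We use the following standard facts~\cite{GT}. The genus of a graph is at most its number of edges, and does not increase under deletions or contractions. By Euler's formula, a graph with $v$ vertices and genus at most $\gamma$ has at most $3v+6\gamma$ edges, and at most $2v+4\gamma$ edges if it is bipartite.

Two disjoint vertex sets \emph{touch} if an edge joins them. The next lemma is a form of the hyperedge bound used in~\cite{KX}.

\begin{lemma}\label{lem:three}
In a graph of genus at most $\gamma$, let ${\cal U}$ and ${\cal W}$ be families of connected vertex sets, all $|{\cal U}|+|{\cal W}|$ of which are pairwise disjoint. If each set of ${\cal W}$ touches at least three sets of ${\cal U}$, then $|{\cal W}|\leq 2|{\cal U}|+4\gamma$.
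\end{lemma}

\begin{proof}
Contract every set, and keep only the edges between ${\cal U}$ and ${\cal W}$. This bipartite graph has at least $3|{\cal W}|$ edges and at most $2(|{\cal U}|+|{\cal W}|)+4\gamma$ edges.
\end{proof}

\subsection{Circuits, assignments, and running times}

A \emph{circuit} $C$ is a directed acyclic graph whose edges are called \emph{wires}. It has one \emph{literal} vertex for each variable, with no incoming wires. Its other vertices are \textsc{and}-gates and \textsc{or}-gates, and one \textsc{and}-gate is the \emph{output}. Every other gate has at least one incoming wire and exactly one outgoing wire, so the gates form a tree rooted at the output. An output with no inputs is true. A literal may have any number of outgoing wires, called its \emph{occurrences}. The \emph{depth} of $C$ is the largest number of wires on a directed path, and $|C|$ is the number of vertices and wires. The \emph{genus} of $C$ is that of the undirected graph $G(C)$ obtained by deleting the output.

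A $\Pi_t^-$ (resp.\ $\Pi_t^+$) circuit has depth at most $t$ and only negative (resp.\ positive) literals. In a \emph{normalized} circuit the gate types also alternate. Our algorithms do not need alternation, and our hardness reductions preserve it.

A \emph{critical} gate is a gate that feeds the output. For a gate $v$, let $T_v$ be the subtree of gates rooted at $v$. A vertex $v$ \emph{contains} a variable if the literal of that variable equals $v$ or has a directed path to $v$. A vertex other than the output is true if all the literals it contains are true, and false if they are all false.

We identify an assignment with the set of variables assigned 1; its \emph{weight} is the size of this set. The satisfying sets of a $\Pi_t^-$ circuit are closed under taking subsets, and those of a $\Pi_t^+$ circuit under taking supersets.

For a variable $x$, let $C[x]$ be the circuit obtained by making the literal of $x$ true. That is, we delete this literal, and delete $T_v$ for every non-output gate $v$ that is thereby forced to be true. Then $C[x]$ computes the corresponding restriction of $C$, and $G(C[x])$ is a subgraph of $G(C)$.

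A problem is \emph{FPT} if it is solvable in time $f(k)|C|^{O(1)}$ for a computable $f$. By ``circuits of genus $g(n)$'' we mean circuits with $n$ variables and genus at most $g(n)$. As in~\cite{KX}, $g(n)=n^{o(1)}$ means that $g(n)\leq n^{1/\mu(n)}$ for all large $n$, where $\mu\geq 1$ is computable, nondecreasing and unbounded. We write $g(n)=n^{\Omega(1)}$ if $g(n)\geq n^c$ for some $c>0$ and all large $n$. The following lemma is folklore.

\begin{lemma}\label{lem:fpt}
Suppose that a problem is solvable in time $f(k)(\gamma+1)^{f(k)}|C|^{O(1)}$, where $\gamma$ is the genus of $C$ and $f$ is computable. Then it is FPT on circuits of genus $n^{o(1)}$.
\end{lemma}

\begin{proof}
If $n$ is large and $\mu(n)\geq f(k)$, then $(\gamma+1)^{f(k)}\leq 2^{f(k)}n$. Otherwise $n$, and hence $\gamma$, is bounded by a computable function of $k$.
\end{proof}

Finally, we need the classification of the unrestricted problems~\cite{DF,FG}. For $t\geq 2$, \wm{t} is $W[t]$-complete if $t$ is odd and $W[t-1]$-complete if $t$ is even, while \wpl{t} is $W[t]$-complete if $t$ is even and $W[t-1]$-complete if $t$ is odd.

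\section{The antimonotone case}\label{sec:anti}

We first dispose of the hardness statement.

\begin{theorem}\label{thm:hardanti}
If $g(n)=n^{\Omega(1)}$, then \wm{t} reduces to its restriction to circuits of genus $g(n)$, in polynomial time and with the same parameter.
\end{theorem}

\begin{proof}
Fix an integer $a\geq 1$ such that $g(n')\geq s$ whenever $s\geq 2$ and $n'\geq s^a$. Given $(C,k)$ with $|C|\geq 2$, add $|C|^a$ new variables and wire their negative literals to the output. The new variables must be 0, so the satisfying sets are unchanged. The genus is unchanged too, and is at most $|C|\leq g(n')$, where $n'$ is the new number of variables.
\end{proof}

\begin{definition}[\cite{KX}]
A variable $x$ of a $\Pi_t^-$ circuit $C$ is a \emph{zero-variable} if the set $\{x\}$ does not satisfy $C$.
\end{definition}

No satisfying set includes a zero-variable. The next two lemmas show that when there are no zero-variables and the genus is at most $n$, some satisfying set includes a constant fraction of the variables.

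\begin{lemma}\label{lem:occ}
Let $C$ be a $\Pi_t^-$ circuit with $n$ variables, no zero-variables, and genus $\gamma\leq n$. Then $C$ is equivalent to a $\Pi_t^-$ circuit on the same variables with at most $21\cdot 2^t n$ occurrences.
\end{lemma}

\begin{proof}
A non-output gate $v$ that contains only one variable $x$ computes $\overline{x}$, so we may contract $T_v$ into the literal $\overline{x}$. We do this until every non-output gate contains at least two variables. A critical gate that contains exactly two variables $x,y$ computes $\overline{x}\vee\overline{y}$, because neither is a zero-variable. For each pair $\{x,y\}$ we keep at most one such gate, and delete the subtrees of the others. These changes preserve the function, and increase neither the depth nor the genus.

Let $m_i$ be the number of gates at level $i$, that is, at distance $i$ from the output in the tree of gates, for $1\leq i\leq t-1$. The subtrees of the critical gates with exactly two variables contract to the edges of a simple graph on the literals, so there are at most $3n+6\gamma$ of them. The subtree of any other critical gate touches three literals, so by Lemma~\ref{lem:three} there are at most $2n+4\gamma$ of those. Thus $m_1\leq 15n$.

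For $i\geq 2$, the subtree of a gate at level $i$ touches two literals and one gate at level $i-1$. Apply Lemma~\ref{lem:three} with these subtrees as ${\cal W}$, and with the single literals and single gates of level $i-1$ as ${\cal U}$. This gives
\[
m_i\leq 2(n+m_{i-1})+4\gamma\leq 2m_{i-1}+6n .
\]
Hence $m_i+6n\leq 21\cdot 2^{i-1}n$, and there are at most $21(2^{t-1}-1)n$ non-output gates. No literal feeds the output, so the occurrences form a bipartite subgraph of $G(C)$. Their number is therefore at most $2n+42(2^{t-1}-1)n+4\gamma\leq 21\cdot 2^tn$.
\end{proof}

\begin{lemma}\label{lem:random}
A $\Pi_t^-$ circuit $C$ with $n\geq 1$ variables, no zero-variables, and $\ell$ occurrences has a satisfying set of size at least $n\,2^{-t\ell/n}$.
\end{lemma}

\begin{proof}
Independently at each \textsc{or}-gate, keep one incoming wire chosen uniformly at random, and cut the others. Call a vertex \emph{live} if it still has a directed path to the output. Let $S$ be the set of variables whose literals are not live. Under $S$ all live literals are true, and so, by induction from the literals, all live gates of $C$ are true. Thus $S$ satisfies $C$.

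Fix a variable $x$ with $d_x$ occurrences, and evaluate the uncut circuit under the assignment $\{x\}$. The output is true. Every false vertex contains $x$, so every false wire lies on a path from $\overline{x}$ to the output. Such a path is determined by its first wire and has at most $t$ wires. Hence at most $td_x$ wires are false.

A true \textsc{or}-gate with $j$ false incoming wires keeps a true wire with probability at least $1/(j+1)\geq 2^{-j}$. So with probability at least $2^{-td_x}$, every true \textsc{or}-gate keeps a true wire. In that event, by induction from the output, every live vertex is true. Since $\overline{x}$ is false, it is then not live, and $x\in S$. By convexity,
\[
\mathbb{E}\,|S|\;\geq\;\sum_x 2^{-td_x}\;\geq\; n\,2^{-t\ell/n}. \qedhere
\]
\end{proof}

\begin{theorem}\label{thm:anti}
Let $t\geq 2$. On circuits of genus $n^{o(1)}$, \wm{t} is FPT. On circuits of genus $n^{\Omega(1)}$, it is $W[t]$-complete for odd $t$ and $W[t-1]$-complete for even $t$.
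\end{theorem}

\begin{proof}
The second statement follows from Theorem~\ref{thm:hardanti}. For the first, we may assume that $k\geq 1$. List the variables that are not zero-variables as $x_1,\ldots,x_r$. Test the $k$-subsets of this list in nondecreasing order of their largest index. Accept as soon as one satisfies $C$, and reject if none does. This algorithm is clearly correct.

Let $\gamma$ be the genus of $C$, let $c_t=2^{21t2^t}$, and let $N=\gamma+c_tk$. We claim that at most $N^k$ sets are tested. This is obvious if $r\leq N$. Otherwise, set all variables except $x_1,\ldots,x_N$ to 0, which makes their literals true. The resulting circuit has $N$ variables, no zero-variables, and genus at most $N$. By Lemmas~\ref{lem:occ} and~\ref{lem:random}, it has a satisfying set of size at least $N/c_t\geq k$. So some $k$-subset of $\{x_1,\ldots,x_N\}$ satisfies $C$, and the claim follows.

The running time is thus $(\gamma+c_tk)^k|C|^{O(1)}$, and Lemma~\ref{lem:fpt} applies.
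\end{proof}

\section{The monotone case}\label{sec:mono}

For a $\Pi_t^+$ circuit $C$, let $w(C)$ be the smallest size of a satisfying set. Then $(C,k)$ is a yes-instance exactly when $w(C)\leq k\leq n$. Again we begin with hardness.

\begin{theorem}\label{thm:hardmono}
If $g(n)=n^{\Omega(1)}$, then \wpl{t} reduces to its restriction to circuits of genus $g(n)$, in polynomial time and with the parameter increased by at most one.
\end{theorem}

\begin{proof}
We may assume that $k\leq n$. Add $|C|^a$ new variables as in Theorem~\ref{thm:hardanti}, but wire their positive literals to one new critical \textsc{or}-gate. This leaves the genus unchanged and increases $w(C)$ by exactly one. Output the new circuit with parameter $k+1$.
\end{proof}

Suppose that all inputs of the output of $C$ are \textsc{or}-gates, and let $A$ be the set of these critical gates. There are three ways to pass to smaller circuits.
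\begin{enumerate}
\item[(a)] For a variable $x$, we have $w(C)\leq 1+w(C[x])$. Equality holds if some minimum satisfying set includes $x$.
\item[(b)] For $p\in A$ and an input $c$ of $p$, we can \emph{replace $p$ by $c$}: wire $c$ to the output, and delete the gates of $T_p$ that are not in the subtree of $c$ (all of $T_p$ if $c$ is a literal). The resulting circuit $C[p\to c]$ satisfies $w(C)\leq w(C[p\to c])$. Equality holds if some minimum satisfying set makes $c$ true.
\item[(c)] For $B\subseteq A$, let $C_B$ be obtained by deleting $T_p$ for all $p\in A\setminus B$. Then $w(C)\leq w(C_B)+w(C_{A\setminus B})$, as we may take the union of two satisfying sets.
\end{enumerate}
Each operation replaces $G(C)$ by subgraphs, so the genus does not increase. We now identify a short list of choices, one of which gives equality.

\begin{definition}
Let $A$ be a set of critical gates. A \emph{hub variable} of $A$ is a variable contained in at least three gates of $A$. An input $c$ of a gate $p\in A$ is a \emph{hub input} if there are two distinct gates in $A\setminus\{p\}$, each of which has a non-hub variable in common with $c$.
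\end{definition}

\begin{lemma}\label{lem:hubs}
If $C$ has genus at most $\gamma$, then $A$ has at most $2|A|+4\gamma$ hub variables, and each $p\in A$ has at most $2|A|+4\gamma$ hub inputs.
\end{lemma}

\begin{proof}
The literal of a hub variable touches three of the trees $T_q$, $q\in A$, so Lemma~\ref{lem:three} gives the first bound.

Now fix $p\in A$. A non-hub variable contained in $p$ is contained in at most one other gate of $A$. In particular, every hub input of $p$ is a gate. For $q\in A\setminus\{p\}$, let $U_q$ consist of $T_q$ and the literals of the non-hub variables contained in both $p$ and $q$. Let $U_p=\{p\}$. These $|A|$ sets are connected and pairwise disjoint. The trees $T_c$ of the hub inputs $c$ of $p$ are disjoint from them and from one another. Each such $T_c$ touches $U_p$ and two other sets $U_q$, so Lemma~\ref{lem:three} gives the second bound.
\end{proof}

\begin{lemma}\label{lem:split}
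Suppose that the inputs of the output of $C$ form a nonempty set $A$ of \textsc{or}-gates. If a minimum satisfying set $S$ includes no hub variable of $A$ and makes no hub input true, then $w(C)=w(C_B)+w(C_{A\setminus B})$ for some $B\subseteq A$ with $|B|\in\{1,2\}$.
\end{lemma}

\begin{proof}
For each $p\in A$ choose an input $c_p$ that is true under $S$, and let $S_p$ be the set of variables of $S$ contained in $c_p$. Then $S_p$ by itself makes $p$ true. Join distinct $p,q\in A$ by an edge if $S_p\cap S_q\neq\emptyset$. No $p$ has two neighbors, since $c_p$ would then be a hub input. So any component $B$ of this graph has one or two elements. The sets $\bigcup_{p\in B}S_p$ and $\bigcup_{p\in A\setminus B}S_p$ are disjoint subsets of $S$, and they satisfy $C_B$ and $C_{A\setminus B}$ respectively. Hence $w(C_B)+w(C_{A\setminus B})\leq w(C)$. The reverse inequality is (c).
\end{proof}

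\begin{theorem}\label{thm:mono}
Let $t\geq 2$. On circuits of genus $n^{o(1)}$, \wpl{t} is FPT. On circuits of genus $n^{\Omega(1)}$, it is $W[t]$-complete for even $t$ and $W[t-1]$-complete for odd $t$.
\end{theorem}

\begin{proof}
The second statement follows from Theorem~\ref{thm:hardmono}. For the first, we define a procedure $\Min(C,k)$ whose value is always at least $w(C)$, and equals $w(C)$ if $w(C)\leq k$. This suffices to decide the instance. The minimum of an empty set is $\infty$.

\begin{enumerate}
\item[0.] If $k<0$, return $\infty$. Merge critical \textsc{and}-gates into the output until none is left. If the output has no inputs, return 0. If a literal $x$ feeds the output, return $1+\Min(C[x],k-1)$. Otherwise the inputs of the output form a nonempty set $A$ of \textsc{or}-gates.
\item[1.] If $|A|>2k$, choose $A'\subseteq A$ of size $2k+1$. Return the minimum of $1+\Min(C[x],k-1)$ over the hub variables $x$ of $A'$.
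\item[2.] Otherwise, if $|A|\leq 2$, return the minimum of $\Min(C',k)$ over all circuits $C'$ obtained by replacing \emph{every} gate of $A$ by one of its inputs.
\item[3.] Otherwise, return the minimum of the following values:
\begin{enumerate}
\item[(a)] $1+\Min(C[x],k-1)$, for each hub variable $x$ of $A$;
\item[(b)] $\Min(C[p\to c],k)$, for each $p\in A$ and each hub input $c$ of $p$;
\item[(c)] $\Min(C_B,k)+\Min(C_{A\setminus B},k)$, for each $B\subseteq A$ with $|B|\in\{1,2\}$.
\end{enumerate}
\end{enumerate}

\noindent{\bf Correctness.} Every recursive call is on a circuit with fewer vertices, so we may use induction. By (a)--(c), the value returned is at least $w(C)$. Suppose that $w(C)\leq k$, and let $S$ be a minimum satisfying set. In Step~0, $S$ includes $x$. In Step~1, each of the $2k+1$ gates of $A'$ contains a variable of $S$, so some variable of $S$ is contained in three of them and is a hub variable. In Step~2, $S$ makes an input of each gate of $A$ true. In Step~3, either $S$ includes a hub variable, or it makes a hub input true, or Lemma~\ref{lem:split} applies. In every case one of the options gives equality in (a), (b) or (c). The calls made for that option have optimum at most their parameter, so they return exact values.

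\medskip
\noindent{\bf Running time.} Let $k$ and $\gamma$ be the parameter and genus of the initial instance. The \emph{height} of a gate is the largest number of wires on a directed path ending at it. The \emph{profile} of a call is the vector $(a_{t-1},\ldots,a_1)$, where $a_i$ is the number of critical gates of height $i$ after the merging in Step~0. Order the profiles lexicographically.

Passing to $C[x]$ only deletes critical gates or lowers their heights, so it does not increase the profile. Steps~2, 3(b) and~3(c) strictly decrease the profile, because they delete critical gates or exchange them for gates of smaller height. These steps occur only when $|A|\leq 2k$, and there are at most $(2k+1)^{t-1}$ profiles of this kind. All other recursive calls decrease the parameter. Hence the recursion has depth at most
\[
D=(2k+1)^{t-1}+k+1 .
\]
Moreover, Step~2 lowers the largest height of a critical gate, and no step raises it. So Step~2 occurs at most $t-1$ times on any path of the recursion tree.

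Step~2 makes at most $|C|^2$ calls. By Lemma~\ref{lem:hubs}, every other step makes at most $b=O((k+1)^2(\gamma+1))$ calls. The recursion tree therefore has at most $b^D|C|^{2(t-1)}$ leaves, and each node takes polynomial time. As $t$ is fixed, Lemma~\ref{lem:fpt} applies.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

Theorem~\ref{thm:anti} is Theorem~3.6 of~\cite{KX}. Theorem~\ref{thm:mono} contains their Theorems~4.4 and~4.9, and also covers the range between $O(\sqrt{\log n})$ and $n^{o(1)}$ that was left open there. Both theorems remain true if the output gate is counted in the genus. Deleting the output cannot increase the genus, so the algorithms still apply. The padding only attaches a tree at the output, so the reductions still apply as well.

We have made no attempt to optimize the dependence on $t$. It would be interesting to know the best constant $c_t$ in the proof of Theorem~\ref{thm:anti}, and whether the search tree of Theorem~\ref{thm:mono} can be modified so that the exponent of $|C|$ does not depend on $t$.

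\begin{thebibliography}{9}

\bibitem{AS}
N.~Alon and J.~Spencer.
\emph{The Probabilistic Method}. Wiley, third edition, 2008.

\bibitem{CKPSX}
J.~Chen, I.~Kanj, L.~Perkovi\'c, E.~Sedgwick, and G.~Xia.
Genus characterizes the complexity of certain graph problems: Some tight results.
\emph{Journal of Computer and System Sciences}, 73(6):892--907, 2007.

\bibitem{DF}
R.~Downey and M.~Fellows.
\emph{Parameterized Complexity}. Springer, 1999.

\bibitem{EFF}
J.~Ellis, H.~Fan, and M.~Fellows.
The dominating set problem is fixed parameter tractable for graphs of bounded genus.
\emph{Journal of Algorithms}, 52(2):152--168, 2004.

\bibitem{FG}
J.~Flum and M.~Grohe.
\emph{Parameterized Complexity Theory}. Springer, 2006.

\bibitem{GT}
J.~Gross and T.~Tucker.
\emph{Topological Graph Theory}. Wiley, 1987.

\bibitem{KTX}
I.~Kanj, D.~Thilikos, and G.~Xia.
On the parameterized complexity of monotone and antimonotone weighted circuit satisfiability.
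\emph{Information and Computation}, 257:139--156, 2017.

\bibitem{KX}
I.~Kanj and G.~Xia.
What makes normalized weighted satisfiability tractable.
arXiv:1112.1040, 2011.

\bibitem{KX13}
I.~Kanj and G.~Xia.
When is weighted satisfiability FPT?
In \emph{Proceedings of WADS 2013}, LNCS 8037. Springer, 2013.

\end{thebibliography}

\end{document}
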